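# DMFT vs Second Order Perturbation Theory for the 2D Hubbard Antiferromagnet: Exact Weak-Coupling Asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on small lattices indicates that local fluctuations strongly suppress two-dimensional Hubbard antiferromagnetism, while non-local ones add little. We construct the antiferromagnetic solution of self-consistent second order perturbation theory on the infinite half-filled square lattice, and prove that these roles are reversed as $U\to0$. With a local self energy, the Néel temperature and the order parameter equal their Hartree-Fock values up to a factor $1+O(\sqrt U)$. With the full self energy, $T_N$ and $Um$ are of order $e^{-c_*/\sqrt U}$, where $6.392<c_*<6.396$ replaces $2\pi$. The local approximation therefore overestimates both by an unbounded factor. We find the exponent for every range of the self energy, and correct a published second order coefficient of the Hubbard model.

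## I. Introduction

Dynamical mean field theory (DMFT) [1] is widely applied to lattice fermions in two dimensions, although it keeps only a local self energy. Pfister, Jakobi, Gottwald and van Dongen [2] tested it at second order against the fully non-local self-consistent theory (2OPT). On lattices of up to $18\times18$ sites, the two order parameters differed by 1–4% away from the transition. They concluded that spatial fluctuations converge at short range and matter only near phase boundaries.

We settle the weak-coupling limit of this comparison for the homogeneous system

$$\mathcal H=-\sum_{(xy),\sigma}c^\dagger_{x\sigma}c_{y\sigma}+U\sum_x\left(n_{x\uparrow}-\tfrac12\right)\left(n_{x\downarrow}-\tfrac12\right),\qquad x\in\mathbb Z^2 .\tag{1}$$

The hopping is the unit of energy, and $m=\frac12|\langle n_{x\uparrow}-n_{x\downarrow}\rangle|$.

In Hartree-Fock theory (HF), $Um(T{=}0)\sim32e^{-2\pi/\sqrt U}$, and $T_N$ is asymptotically a constant multiple of this. These formulas go back to Hirsch [3] and were proved by Langmann and Lenells [4]. In three or more dimensions, second order diagrams reduce the HF results by a constant factor, most of which is local [5,6].

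The closest earlier results in two dimensions are those of Kopietz [7] and of Schauerte and van Dongen [6]. They expanded the free energy at fixed order parameter and found that the second order term changes the exponent. Ref. [6] gives $2\pi(3-\sqrt3)^{1/2}\approx7.08$, and argues that higher orders are equally important. That calculation does not solve the Dyson equation with dressed lines. We solve it with controlled errors, and also find that the coefficient behind the value $7.08$ is five times too large.

Two logarithmic variables for the square Fermi surface appear in the parquet theory of Dzyaloshinskii and Yakovenko [8]. Our momentum sectors are adapted from Rivasseau and from Afchain, Magnen and Rivasseau [9], who proved analyticity of the exact model for small $U\ln^2T$. Our product estimate uses the paraproduct idea [10].

Section II defines the schemes, and Sec. III states the result. Sections IV–VI prove it, and Sec. VII compares it with Ref. [6].

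## II. The Approximation Schemes

For collinear order, the self energy with fully dressed lines is

$$\Sigma_\sigma(x,y;\tau)=U\left(\langle n_{x,-\sigma}\rangle-\tfrac12\right)\delta_{xy}\delta(\tau)-U^2w_R(x-y)\,G_\sigma(x,y;\tau)\,G_{-\sigma}(x,y;\tau)\,G_{-\sigma}(y,x;-\tau).\tag{2}$$

The window is $w_R(x)=w(2x_+/R)\,w(2x_-/R)$, with $x_\pm=(x_1\pm x_2)/2$. Here $w$ is a fixed real, smooth, even function supported in $[-1,1]$, with $w(0)=1$.

- **Hartree-Fock theory** omits the second term.
- **DMFT**, which as in Ref. [2] means the local second order theory, is $R=1$.
- **2OPT** is $R=\infty$, that is, $w_R=1$.

Any fixed sharp shell $|x_1|+|x_2|\le n$ is obtained with $R=n+1$ and a suitable $w$.

After the gauge change $c_x\to(-1)^{x_2}c_x$, the dispersion is $\varepsilon=4\sin\frac p2\sin\frac q2$, where $p,q\in[-\pi,\pi]$ are conjugate to $x_\pm$. In these coordinates the even sublattice is $\mathbb Z^2$ and the odd one is $(\mathbb Z+\frac12)^2$. We write $X=(x_+,x_-,\tau)$, $k=(p,q,\omega)$ and

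$$g(X)=\int_ke^{i(px_++qx_--\omega\tau)}\hat g(k),\qquad \int_k=T\sum_\omega\int\frac{dp\,dq}{(2\pi)^2},$$

with the usual frequency integral at $T=0$.

We seek Néel states with particle-hole and reflection symmetry:

$$G_\sigma^{-1}=i(\omega+a)-(\varepsilon+b)-\sigma(-1)^{x_1+x_2}\Delta\,d,\qquad\Delta=Um .$$

The real functions $a(k),b(k),d(k)$ have the parities and sublattice supports of $\omega,\varepsilon,1$, respectively. Inversion gives $G_\sigma=-[A+B+\sigma(-1)^{x_1+x_2}F]$, with $F=\Delta P$ and

$$\hat A=\frac{i(\omega+a)}D,\quad\hat B=\frac{\varepsilon+b}D,\quad\hat P=\frac dD,\qquad D=(\omega+a)^2+(\varepsilon+b)^2+\Delta^2d^2 .$$

The functions $A$ and $P$ live on the even sublattice. $A$ is odd in $\tau$, and $P$ is even. $B$ lives on the odd sublattice and is odd in both $x_+$ and $x_-$. Equation (2) becomes

$$ia=U^2[w_R(A^2-F^2)A]^\wedge,\quad b=U^2[w_RB^3]^\wedge,\quad d=1-U^2[w_R(A^2-F^2)P]^\wedge,\tag{3}$$

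and $m=F(0)$ becomes

$$\Delta(1-\Phi)=0,\qquad\Phi=U\int_k\frac dD .\tag{4}$$

We first solve (3) at given $T$ and $\Delta\ge0$, and then impose (4).

## III. The Weakly Coupled Antiferromagnet

### The limiting equation

Let $\mathbb D_\ell=\{\xi,\eta\ge0,\ \xi+\eta\le\ell\}$ and $\kappa=1/(8\pi^4)$. For $\ell\le8$ and $0\le\gamma\le\infty$, define $f$ and $\varphi$ by

$$f(\xi,\eta)+\kappa\int_{\mathbb D_\ell}\min(\xi,\xi',\gamma)\min(\eta,\eta',\gamma)\,f(\xi',\eta')\,d\xi'd\eta'=1,\qquad\varphi(\ell,\gamma)=\frac1{2\pi^2}\int_{\mathbb D_\ell}f .\tag{5}$$

The integral operator has supremum norm at most $\kappa\ell^4/24<0.22$. Hence $f$ is unique, and $0.78\le f\le1$. We show in Sec. VI that $\varphi(c,\gamma)=1$ has exactly one root $c=c(\gamma)$.

### Regular solutions

Put $\Lambda=\max(T,\Delta)$ and $L=\lfloor\ln(1/20\Lambda)\rfloor$. Throughout,

$$e^{-8/\sqrt U}\le\Lambda\le U,\qquad\text{so that }L\le8/\sqrt U .\tag{6}$$

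Let $\theta(u)$ be smooth, even and nonincreasing in $|u|$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Set $\chi_n(u)=\theta(e^nu)-\theta(e^{n+1}u)$ for $n<L$, and $\chi_L(u)=\theta(e^Lu)$. For momenta, use only $n\ge0$, with $\chi_0=1-\theta(eu)$.

A *sector* is a triple $s=(i,j,l)$ with $0\le i,j\le L$ and $l\le L$. The cutoffs $\chi_s=\chi_i(p)\chi_j(q)\chi_l(\omega)$ sum to one. We write

$$|s|=i+j+l,\qquad\delta_s=l-i-j,\qquad E_s=e^{-\min(l,\,i+j)} .$$

On the support of $\chi_s$, the denominator $D_0=\omega^2+\varepsilon^2+\Delta^2$ is comparable to $E_s^2$.

Let $g_s$ have Fourier transform $\chi_s\hat g$. With $\langle u\rangle=1+|u|$, and with $|\tau|$ measured on the time circle, define

$$W_s=\big(\langle e^{-i}x_+\rangle\langle e^{-j}x_-\rangle\langle e^{-l}\tau\rangle\big)^3,\qquad\|g\|_s=e^{|s|}\sup_XW_s|g_s|,\qquad\|g\|_{(n)}=\sup_sE_s^{-n}\|g\|_s .$$

We use the same norms for $g$ and $\hat g$. The symbol $\|\cdot\|_\infty$ is the supremum over $k$.

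A triple $(a,b,d)$ is **$M$-regular** if $\|A\|_{(-1)},\|B\|_{(-1)},\|P\|_{(-2)}\le M$. This says that the propagators obey HF power counting, with an arbitrary constant $M$. It does not require them to be close to HF.

### Result

**Theorem.** Fix $w$ and any sufficiently large $M$. There are $U_0,C>0$ such that the following holds for $0<U<U_0$ and all $1\le R\le\infty$. Consider $M$-regular solutions of (3) and (4) in the range (6), and put

$$\gamma=\sqrt U\ln R,\qquad\Lambda_R=e^{-c(\gamma)/\sqrt U}.$$

1. For $0\le T\le\Lambda_R/C$ there is a solution with $m>0$. Every solution with $m>0$ obeys $\Lambda_R/C\le\max(T,Um)\le C\Lambda_R$. Thus both $Um(0)$ and $T_N$, the supremum of temperatures with an ordered solution, lie in $[\Lambda_R/C,\,C\Lambda_R]$.

2. The function $c(\gamma)$ is nondecreasing, and $c(0)=2\pi$. It equals a constant $c_*$ for $\gamma\ge c_*$, and lies strictly between $2\pi$ and $c_*$ for $0<\gamma<c_*$. Moreover, $6.392<c_*<6.396$.

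3. Both $|\ln(T_N/T_N^{HF})|$ and $|\ln(m(0)/m^{HF}(0))|$ are at most $C\sqrt U(1+\ln R)^2$.

4. For $R=\infty$, take the gap function $\Delta d(k)$ of an ordered solution at the lowest frequency. Its value at the van Hove point, divided by its value at the nodal point, tends as $U\to0$ to a limit between $0.91$ and $0.92$.

In particular,

$$\frac{T_N^{DMFT}}{T_N^{HF}}=1+O(\sqrt U),\qquad\frac{T_N^{2OPT}}{T_N^{DMFT}}\asymp e^{-(c_*-2\pi)/\sqrt U}\longrightarrow0,\tag{7}$$

where $\asymp$ means equality up to bounded factors and $c_*-2\pi\approx0.11$. The same relations hold for $m(0)$, so the discrepancy persists deep inside the ordered phase.

No fixed number of shells repairs it. By part 2, reproducing 2OPT within a bounded factor requires $\ln R\ge(c_*-o(1))/\sqrt U$.

## IV. Bounds on the Second Order Diagram

From now on, $\lesssim$ and $O(\cdot)$ hide constants independent of $U,T,\Delta,R$. We use four elementary properties of the norms.

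**(N1)** We have $|\chi_s\hat g|\lesssim\|g\|_s$ and $\|\hat g\hat g'\|_{(n+n')}\lesssim\|\hat g\|_{(n)}\|\hat g'\|_{(n')}$. This follows from $\int W_s^{-1}\lesssim e^{|s|}$ and $W_s^{-1}*W_s^{-1}\lesssim e^{|s|}W_s^{-1}$, since only neighboring sectors overlap.

**(N2)** Suppose that $\hat g$ and its derivatives, up to third order in each of $e^ip$, $e^jq$, $e^l\omega$, are bounded by $1$ on the support of $\chi_s$. Then $\|g\|_s\lesssim1$, by partial integration and Poisson summation in $\tau$.

Hence $\omega,\varepsilon,\Delta$ have bounded norm $\|\cdot\|_{(1)}$, and $1/D_0$ has bounded norm $\|\cdot\|_{(-2)}$. When $T>\Delta$, we apply (N2) after adding $T^2\theta(\omega/T)$ to the denominator, which changes no Matsubara value.

**(N3)** On the even sublattice, define $\operatorname{osc}g=\sup_s\inf_{z\in\mathbb C}\|\hat g-z\|_s$. Since $e^{-L}\ge20T$, every sector contains a point at which $\chi_s=1$. Evaluating there gives

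$$c_1\|g\|_{(0)}\le\|\hat g\|_\infty+\operatorname{osc}g$$

for a constant $c_1>0$.

**(N4)** Geometric summation gives

$$\sum_se^{-|\delta_s|}\lesssim L^2,\qquad\sum_s(\Lambda/E_s)^2e^{-|\delta_s|}\lesssim L .$$

With one index held fixed, the first sum is $O(L)$. The same holds with $\delta_s$ replaced by a fixed multiple of it. Note also that $e^{-|s|}E_s^{-2}=e^{-|\delta_s|}$.

**Lemma 1.** Let $n_R=\min(1+\ln R,L)$. Let $g_1,g_2,g_3$ have definite parities, and let $\|g_1\|_{(-1)},\|g_2\|_{(-1)}\le1$. Put $\Pi=w_Rg_1g_2g_3$.

(a) If $\|g_3\|_{(-1)}\le1$, and $\Pi$ is odd in $\tau$ or odd in both $x_\pm$, then $\|\Pi\|_{(1)}\lesssim n_R^2$.

(b) If $\|g_3\|_{(-2)}\le1$, and all factors live on the even sublattice, then $\|\hat\Pi\|_\infty\lesssim n_R^2L^2$ and $\operatorname{osc}\Pi\lesssim L^3$.

(c) If $g_1,g_2$ live on the even sublattice and $\chi_s(k)\neq0$, then

$$[g_1g_2]^\wedge(k)=\sum_{s'\le s}\int_{k'}\chi_{s'}(k')\,\hat g_1(k')\,\hat g_2(-k')+O(L),$$

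where sectors are ordered componentwise.

*Proof.* Decompose each factor into sectors. For finite $R$, put $r=\lfloor\ln R\rfloor$ and decompose also $w(2x/R)=\sum_{n=0}^rw_n(x)$, using the momentum cutoffs with last index $r$. The Fourier transform of $w$ decays rapidly, so $|w_n(x)|\lesssim e^{n-r}\langle e^{-n}x\rangle^{-3}$.

Let $\Pi_\nu$ collect the terms in which the componentwise minimum of all indices is $\nu=(i',j',l')$. Each of $i',j'$ takes $O(n_R)$ values. In each direction, keep the decay of one factor that attains the minimum. This gives

$$|\Pi_\nu|\lesssim M_\nu e^{-|\nu|}W_\nu^{-1},\qquad M_\nu=e^{|\nu|}\prod_\alpha\sum_{s\ge\nu}e^{-|s|}\|g_\alpha\|_s .$$

A factor with $\|g\|_{(-1)}\le1$ contributes at most

$$\sum_{s\ge\nu}e^{-\max(l,\,i+j)}\lesssim e^{-|\nu|/2-0.4|\delta_\nu|}.$$

To see this, bound the maximum below by each of the two convex combinations with weights $0.9$ and $0.1$. A factor with $\|g\|_{(-2)}\le1$ contributes $O(L^2)$. In cases (a), (b), (c), respectively, we therefore have

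$$M_\nu\lesssim e^{-|\nu|/2-1.2|\delta_\nu|},\qquad M_\nu\lesssim L^2e^{-0.8|\delta_\nu|},\qquad M_\nu\lesssim e^{-0.8|\delta_\nu|}.\tag{8}$$

These bounds are summable, which justifies the decomposition. By momentum and frequency conservation, $\chi_s\hat\Pi_\nu=0$ unless $\nu\le s+(3,3,3)$.

For such $\nu$, the projection onto sector $s$ is a convolution with a product of three one-dimensional kernels. Let $\phi$ be one of them. It is smooth and rapidly decaying on a scale $t$, with amplitude $1/t$. For $t'\lesssim t$, put $v(y)=t'^{-1}\langle y/t'\rangle^{-3}$. Then

$$\int|\phi(x-y)|\,v(y)\,dy\lesssim\frac{\langle x/t\rangle^{-3}}t,\qquad\int|\phi(x-y)-\phi(x)|\,v(y)\,dy\lesssim\frac{t'}t\,\frac{\langle x/t\rangle^{-3}}t .\tag{9}$$

For $|y|\le t+|x|/2$, these follow from the mean value theorem and $\int|y|v\lesssim t'$. For larger $|y|$, use $v(y)\lesssim(t'/t)^2t^{-1}\langle x/t\rangle^{-3}$ and $\int_{|y|>t}v\lesssim(t'/t)^2$. The second bound also holds with $\phi(x+y)$ in place of $\phi(x)$. The same proofs apply to lattice sums and to the time circle.

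(a) If $\Pi_\nu$ is odd in a variable, we may replace $\phi(x-y)$ by $\frac12[\phi(x-y)-\phi(x+y)]$ in that variable. By (9), $\|\Pi_\nu\|_s$ is then bounded by a constant times $M_\nu e^{l'-l}$, or by a constant times $M_\nu e^{i'+j'-i-j}$. By (8), both are $O(E_se^{-0.7|\delta_\nu|})$. Summing over $\nu$ proves (a).

(b) The supremum bound follows by summing (8). Put $z_\nu=\int\Pi_\nu$, with $|\tau|\le1/2T$. Subtracting $\phi(x)$ in one direction at a time gives

$$\|\hat\Pi_\nu-z_\nu\|_s\lesssim M_\nu\left(e^{i'-i}+e^{j'-j}+e^{l'-l}\right).$$

The sum over $\nu\le s+(3,3,3)$ is $O(L^3)$, by (N4).

(c) The same subtraction has total error $O(L)$. The remaining constant $\sum_\nu z_\nu$ is a sum of integrals $\int(g_1)_{s_1}(g_2)_{s_2}$. These vanish unless $s_1,s_2$ are equal or neighbors, and are then $O(e^{-|\delta_{s_1}|})$. The constant thus differs from the stated sum only in a boundary layer of bounded thickness, which contributes $O(L)$. For the same reason, changing $s$ to a neighbor costs $O(L)$. Summing over the sectors that contain $k$ completes the proof. ∎

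By (6) and part (a), the normal self energy has relative size $U^2L^2=O(U)$. The correction to the gap function has size $U^2L^4$, which does not vanish. We now evaluate it.

## V. The Weight of Non-local Diagrams

The last equation of (3) reads $d=1-\mathcal Ld$, where

$$\mathcal Lv(k)=U^2\int_{k'}K(k-k')\frac{v(k')}{D(k')},\qquad K=[w_R(A^2-F^2)]^\wedge .$$

Put $\ell=\sqrt UL$, and let $f$ solve (5). Define the sets

$$Q(\xi,\eta)=[0,\min(\xi,\gamma)]\times[0,\min(\eta,\gamma)],\qquad Q_s=Q(\sqrt Ui,\sqrt Uj)\cap\{\xi+\eta\le\sqrt Ul\}.$$

The kernel in (5) is the area $|Q(\xi,\eta)\cap Q(\xi',\eta')|$. Also $Q_{s\wedge s'}=Q_s\cap Q_{s'}$, where $\wedge$ is the componentwise minimum.

Our approximate gap function is

$$d_*=\sum_sf_s\chi_s,\qquad f_s=1-\kappa\int_{\mathbb D_\ell}|Q_s\cap Q(\xi,\eta)|\,f(\xi,\eta)\,d\xi\,d\eta .$$

For $l=i+j$, we have $f_s=f(\sqrt Ui,\sqrt Uj)$. In general $0.78\le f_s\le1$. Both $|Q_s|$ and $f_s$ change by $O(\sqrt U)$ between neighboring sectors, so $\operatorname{osc}d_*\lesssim\sqrt U$.

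**Lemma 2.** Let $(a,b,d)$ be $M$-regular, with $\|a\|_{(1)}+\|b\|_{(1)}\le MU$ and $\|d\|_\infty\le M$. For small $U$,

$$\|\mathcal Lv\|_\infty\le\tfrac14\|v\|_\infty,\qquad\|d_*+\mathcal Ld_*-1\|_\infty\lesssim\sqrt U,\qquad U\int_k\frac{d_*}D=\varphi(\ell,\gamma)+O(\sqrt U).$$

*Proof.* **Sector weights.** The identity $1/D=|\hat A|^2+\hat B^2+\hat F^2$ gives $D\gtrsim E_s^2$ on sector $s$. Hence

$$\alpha_s=\int_k\chi_s|\hat A|^2\quad\text{and}\quad\beta_s=\int_k\frac{\chi_s}D$$

are both $O(e^{-|\delta_s|})$. Moreover, $|D-\omega^2-\varepsilon^2|\lesssim UE_s^2+\Lambda^2$.

For $i,j>0$ and $i+j<L$, we use

$$T\sum_\omega\frac1{\omega^2+\varepsilon^2}=\frac{1+O(T/|\varepsilon|)}{2|\varepsilon|},\qquad T\sum_\omega\frac{\omega^2}{(\omega^2+\varepsilon^2)^2}=\frac{1+O(T/|\varepsilon|)}{4|\varepsilon|},$$

together with $|\varepsilon|=|pq|\,(1+O(p^2+q^2))$ and $\int\chi_i(p)\,dp/|p|=2$. The result is

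$$\sum_l\beta_s=\frac1{2\pi^2},\qquad\sum_l\alpha_s=\frac1{4\pi^2},$$

up to errors $O(U+e^{-2i}+e^{-2j}+e^{i+j-L})$. These errors sum to $O(L)$ over $(i,j)$. The remaining pairs $(i,j)$ also contribute $O(L)$ in total.

Now let $\psi_s$ be bounded and change by $O(\sqrt U)$ between neighbors. In $U\sum_s\psi_s\beta_s$, replacing $l$ by $i+j$ in $\psi_s$ costs $O(\sqrt U)$. What remains is a Riemann sum:

$$U\sum_s\psi_s\beta_s=\frac1{2\pi^2}\int_{\mathbb D_\ell}\psi+O(\sqrt U).\tag{10}$$

On the right, $\psi$ is taken at $l=i+j$ and $(\xi,\eta)=\sqrt U(i,j)$. The choice $\psi_s=f_s$ proves the third claim.

**The kernel.** By (N4), $\int F^2\lesssim L$. Apply Lemma 1(c) to $A^2$. In $\sum_{s'\le s}\alpha_{s'}$, replacing the condition $l'\le l$ by $i'+j'\le l$ costs $O(L)$. For $R=\infty$ this gives

$$K(k)=\frac{|Q_s|}{4\pi^2U}+O(U^{-1/2})\qquad\text{if }\chi_s(k)\ne0 .\tag{11}$$

For finite $R$, this kernel is convolved in $p$ and in $q$ with functions of integral one, bounded by $CR\langle Rp\rangle^{-3}$ and $CR\langle Rq\rangle^{-3}$. Under this weight in $p'$, the logarithm of $|p-p'|/\max(|p|,1/R)$ has bounded mean absolute value. The index $i$ is therefore replaced by $\min(i,\ln R)$, with mean error $O(1)$, and likewise $j$. Each unit step costs $O(U^{-1/2})$, so (11) holds for every $R$.

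**The convolution.** Let $k$ lie in sector $s$ and $k'$ in sector $s'$. The index of $p-p'$ is at least $\min(i,i')-O(1)$. It exceeds $\min(i,i')+n$ only for $p'$ in a set of measure $O(e^{-i'-n})$. The same holds for $q$, and also for $\omega$, since the frequency spacing is $O(e^{-L})$.

On average over sector $s'$, the sector of $k-k'$ is thus within $O(1)$ steps of $s\wedge s'$. With (11) and (N4), we obtain

$$\mathcal Lv(k)=\frac U{4\pi^2}\sum_{s'}|Q_s\cap Q_{s'}|\int_{k'}\frac{\chi_{s'}v}D+O(\sqrt U)\|v\|_\infty .\tag{12}$$

By (10), the operator norm is at most $\kappa\ell^4/24+O(\sqrt U)\le\frac14$. For $v=d_*$, Eqs. (10) and (12) give $\mathcal Ld_*=1-f_s+O(\sqrt U)$. These are the first two claims. ∎

## VI. The Self-Consistent Solution

**Proposition.** For sufficiently large $M$, small $U$, and $(T,\Delta)$ in the range (6), Eq. (3) has exactly one $M$-regular solution. It is continuous in $\Delta$, and

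$$\|d-d_*\|_\infty\lesssim\sqrt U,\qquad\Phi=\varphi(\ell,\gamma)+O(\sqrt U).\tag{13}$$

*Proof.* Let $\mathcal T$ be the map on triples $u=(a,b,d)$ defined by the right-hand sides of (3). It preserves reality and parities. We use the norm

$$|||u|||=U^{-1/2}\left(\|a\|_{(1)}+\|b\|_{(1)}\right)+\|d\|_\infty+c_1\|d\|_{(0)} .$$

Put $u_*=(0,0,d_*)$, and consider the ball $|||u-u_*|||\le N\sqrt U$, with $N$ fixed and $U$ small depending on $N$.

By (N2), the reciprocal of $D_*=\omega^2+\varepsilon^2+\Delta^2d_*^2$ has bounded norm $\|\cdot\|_{(-2)}$. In the ball, $\|(D-D_*)/D_*\|_{(0)}$ is small, so $1/D$ is given by a convergent Neumann series. Thus $A,B,P$ are regular, with a constant independent of $N$, and are Lipschitz functions of $u$ in their respective norms. In particular, Lemma 2 applies.

**Contraction.** For two points of the ball, let $\rho=\|\delta a\|_{(1)}+\|\delta b\|_{(1)}$ and $\rho'=\|\delta d\|_{(0)}$. Denote their images under $\mathcal T$ by tildes. Lemma 1 gives

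$$\|\delta\tilde a\|_{(1)}+\|\delta\tilde b\|_{(1)}\lesssim U(\rho+\rho'),\qquad\operatorname{osc}\delta\tilde d\lesssim\sqrt U(\rho+\rho').$$

On sector $s$,

$$E_s^2\,|\delta(1/D)|+E_s|\delta\hat A|\lesssim\rho+\rho'\frac{\Lambda^2}{E_s^2},\qquad|\delta\hat F|\lesssim\frac\Lambda{E_s^2}(\rho+\rho').$$

The Cauchy-Schwarz inequality and (N4) then yield

$$|K|\lesssim L^2,\qquad|\delta K|\lesssim L^2\rho+L^{3/2}\rho',\qquad\int_k|\delta(1/D)|\lesssim L^2\rho+L\rho'.$$

Since $\delta\tilde d=-\mathcal L\,\delta d-(\delta\mathcal L)\,d$, Lemma 2 implies

$$\|\delta\tilde d\|_\infty\le\tfrac14\|\delta d\|_\infty+C(\rho+U^{1/4}\rho').$$

Combining these bounds with (N3) gives

$$|||\delta\tilde u|||\le\left(\tfrac12+O(U^{1/4})\right)|||\delta u|||\le\tfrac23|||\delta u||| .$$

Lemmas 1 and 2 also give $|||\mathcal Tu_*-u_*|||\le C_0\sqrt U$, with $C_0$ independent of $N$. For $N\ge3C_0$, the ball is therefore invariant and contains a unique fixed point. Equation (13) follows from Lemma 2 and $U\int_k1/D\lesssim1$.

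**Uniqueness.** Take any $M$-regular solution. Lemma 1 gives $\|a\|_{(1)}+\|b\|_{(1)}\lesssim U$, $\|d\|_\infty\lesssim1$ and $\operatorname{osc}d\lesssim\sqrt U$. Hence Lemma 2 applies, and

$$d-d_*=-\mathcal L(d-d_*)+O(\sqrt U).$$

It follows that $\|d-d_*\|_\infty\lesssim\sqrt U$. By (N3), the solution lies in a ball of the above kind, with $N=N(M)$. It must be the fixed point.

**Continuity.** All estimates remain valid, with equivalent norms, if $L$ is lowered by one. We can therefore hold $L$ fixed near any given $\Delta$. The contraction then depends continuously on $\Delta$, and so does its fixed point. ∎

### Proof of the theorem

**Part 2.** Extend $f$ to the whole quadrant by (5). Let $f,f'$ belong to $\ell<\ell'$. Multiply each equation by the other solution, integrate over that solution's triangle, and subtract. The kernel is symmetric, so

$$\varphi(\ell',\gamma)-\varphi(\ell,\gamma)=\frac1{2\pi^2}\int_{\mathbb D_{\ell'}\setminus\mathbb D_\ell}ff'\ \ge\ 0.6\,\frac{\ell'^2-\ell^2}{4\pi^2}.\tag{14}$$

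Thus $\varphi$ is continuous and strictly increasing in $\ell$, with $\varphi(0,\gamma)=0$ and $\varphi(8,\gamma)>1$. This defines $c(\gamma)$.

For $\gamma<\gamma'$, the same manipulation expresses $\varphi(\ell,\gamma)-\varphi(\ell,\gamma')$ as a positive multiple of the kernel difference integrated against $ff'$. This is strictly positive if $\gamma<\ell$, and zero otherwise. Together with $\varphi(\ell,0)=\ell^2/4\pi^2$, it proves the qualitative claims, with $c_*=c(\infty)$.

To locate $c_*$, rescale to $\mathbb D_1$ and set $\lambda=\ell^2/2\pi^2$. Let $\mathcal C$ be the operator on $L^2(\mathbb D_1)$ with kernel $\min(\xi,\xi')\min(\eta,\eta')$. It is positive semidefinite, since its kernel is an overlap area. If $\mu$ is its spectral measure in the constant function $1$, then

$$\varphi(\ell,\infty)=\lambda\int\frac{d\mu(y)}{1+\lambda^2y/2}.$$

Direct integration gives $24\,\mathcal C1=1-t_1-t_2+t_3$, where

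$$t_1=(1-\xi)^4,\qquad t_2=(1-\eta)^4,\qquad t_3=(1-\xi-\eta)^4 .$$

The integrals of $t_1,\ t_3,\ t_1^2,\ t_3^2,\ t_1t_2,\ t_1t_3$ over $\mathbb D_1$ are $\frac16,\ \frac1{30},\ \frac1{10},\ \frac1{90},\ \frac{251}{6300},\ \frac1{50}$. The first three moments of $\mu$ are therefore

$$\mu_0=\frac12,\qquad\mu_1=\frac1{120},\qquad\mu_2=\frac{349}{1814400}.$$

Jensen's inequality, applied to $d\mu$ and to $y\,d\mu$, gives

$$\frac{\lambda/2}{1+\lambda^2/120}\le\varphi(\ell,\infty)\le\frac\lambda2-\frac{\lambda^3/240}{1+349\lambda^2/30240}.$$

At $\lambda=2.070$ the right side is below $0.9998$. At $\lambda=2.072$ the left side exceeds $1.0002$. The root $\lambda_*$ lies between these values, and $c_*=\pi\sqrt{2\lambda_*}\in(6.392,\,6.396)$.

**Part 1.** An ordered solution has $\Phi=1$. By (13) and (14), this forces $\ell=c(\gamma)+O(\sqrt U)$, which means $\ln(1/\Lambda)=c(\gamma)/\sqrt U+O(1)$.

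Conversely, take $C$ large and $T\le\Lambda_R/C$. The same equations give $\Phi>1$ at $\Delta=\Lambda_R/C$, and $\Phi<1$ at $\Delta=C\Lambda_R$. By continuity, (4) has a root in between.

**Part 3.** Put $\zeta=U(1+\ln R)^2$. If $\zeta$ exceeds a fixed small constant, the claim follows from part 1. Otherwise, Lemma 1 gives $\|a\|_{(1)}+\|b\|_{(1)}+\|d-1\|_\infty\lesssim\zeta$. Hence

$$\Phi=(1+O(\zeta))\,\Phi_{HF}(T,\Delta),\qquad\Phi_{HF}=U\int_k\frac1{D_0}.$$

The density of states satisfies $N_0(\varepsilon)\gtrsim\ln(1/|\varepsilon|)$ near zero. Therefore

$$-\frac{\partial\Phi_{HF}(0,\Delta)}{\partial\ln\Delta}=U\int\frac{N_0(\varepsilon)\,\Delta^2\,d\varepsilon}{2(\varepsilon^2+\Delta^2)^{3/2}},\qquad-\frac{\partial\Phi_{HF}(T,0)}{\partial\ln T}=U\int\frac{N_0(\varepsilon)\,d\varepsilon}{4T\cosh^2(\varepsilon/2T)}$$

are both $\gtrsim\sqrt U$ when $\Lambda\le e^{-5/\sqrt U}$. The first estimate proves the claim for $m(0)$.

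An ordered solution at temperature $T$ requires $\Phi_{HF}(T,0)\ge\Phi_{HF}(T,\Delta)\ge1-C\zeta$. By the second estimate, this gives the upper bound on $T_N$.

For the lower bound, take $T=T_N^{HF}e^{-C'\zeta/\sqrt U}$ with $C'$ large. Then $\Phi>1$ at $\Delta=0$ and $\Phi<1$ at $\Delta=U$, so an ordered solution exists.

**Part 4.** The nodal point $(p,q)=(0,\pi)$ lies in sector $(L,0,L)$, where $f_s=1$. The van Hove point $(0,0)$ lies in sector $(L,L,L)$, where $f_s=1-\kappa\int_{\mathbb D_\ell}\xi\eta f$. In an ordered solution, $\ell\to c_*$.

Put $y=\kappa c_*^4/24=\lambda_*^2/48$, so that $0.0892<y<0.0895$. Since $1-y\le f\le1$, the limiting ratio lies between $1-y>0.91$ and $1-y(1-y)<0.92$. ∎

## VII. The Expansion at Fixed Order Parameter

The exact self energy agrees with (2), for $R=\infty$, through order $U^2$. Our estimates therefore determine a Taylor coefficient of the Hubbard model itself.

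Add a staggered field $h$ at $T=0$, so that $\Delta=h+Um$. Write $\chi_0(\Delta)=\int_k1/D_0$. At fixed $\Delta$, the formal expansion is $m=\Delta[\chi_0+U^2\chi_2+\dots]$.

The coefficient $\chi_2$ is built from HF propagators and does not depend on $U$. We may therefore apply the estimates above with $U=L^{-2}$. The change of $D$ contributes $O(L^5)$, by Lemma 1 and (N4). The change of the numerator $d$ follows from (10) and (12). Together they give

$$\chi_2=-\frac1{4\pi^2}\left(\frac1{2\pi^2}\right)^2\mu_1L^6+O(L^5),\qquad\frac{d(\Delta\chi_0)}{d\Delta}=\frac{L^2}{4\pi^2}+O(L).$$

Now define $h_0$ by $m=h_0\chi_0(h_0)$, and put $z=U\ln^2(1/h_0)/4\pi^2$. Inverting the expansion at fixed $m$ yields

$$\frac h{h_0}=1-z+\frac{z^2}{30}+O(U^3),\tag{15}$$

where each displayed coefficient has relative error $O(1/\ln(1/h_0))$.

Ref. [6] has $z^2/6$ in place of $z^2/30$, which produces the root $z=3-\sqrt3$. That coefficient is exactly what one obtains by replacing our kernel with $\frac12\min(\xi+\eta,\xi'+\eta')^2$, for which $\mu_1=1/24$. Such a kernel depends on energies only. Equation (11) shows that the two momentum components cut off the logarithms separately. The short account in Ref. [6] does not let us confirm that this is the origin of the discrepancy.

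## VIII. Conclusions

We have constructed the self-consistent second order antiferromagnet at weak coupling, and determined its Néel temperature and order parameter up to bounded factors for every range of the self energy. Local second order fluctuations leave the HF values asymptotically unchanged. Non-local ones change the exponent and make the gap anisotropic by 8–9%. They are accumulated over distances up to $e^{c_*/\sqrt U}$.

The exponent changes by less than 2%, which is compatible with the close agreement seen in Ref. [2] on small lattices at moderate $U$. That agreement does not extend to the weak-coupling limit of the infinite lattice.

The theorem concerns regular solutions of the schemes (2) in the range (6), and we have not estimated $U_0$. It does not cover the trap or DMFT with an exact impurity solver. The exact two-dimensional model has no order at $T>0$ [11], and its ground state exponent may be changed by higher orders [6,8]. Only (15) is a statement about the exact model, at the level of its perturbation coefficients.

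## References

[1] A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[2] A. D. Pfister, E. Jakobi, T. Gottwald and P. G. J. van Dongen, *DMFT vs Second Order Perturbation Theory for the Trapped 2D Hubbard-Antiferromagnet*, arXiv preprint (April 2011).

[3] J. E. Hirsch, Phys. Rev. B **31**, 4403 (1985).

[4] E. Langmann and J. Lenells, arXiv:2403.14768 and arXiv:2501.18141.

[5] P. G. J. van Dongen, Phys. Rev. Lett. **67**, 757 (1991).

[6] T. Schauerte and P. G. J. van Dongen, *Symmetry breaking in the Hubbard model at weak coupling*, arXiv:cond-mat/0202492.

[7] P. Kopietz, Phys. Rev. B **48**, 13789 (1993).

[8] I. E. Dzyaloshinskii and V. M. Yakovenko, Sov. Phys. JETP **67**, 844 (1988).

[9] V. Rivasseau, arXiv:cond-mat/0107118; S. Afchain, J. Magnen and V. Rivasseau, arXiv:cond-mat/0409231.

[10] J.-M. Bony, Ann. Sci. École Norm. Sup. **14**, 209 (1981).

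[11] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).
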